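# Optimal algorithms for nested and laminar resource allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that nested constraints, and more generally lower and upper bounds on a laminar family, add nothing to the asymptotic cost of separable convex resource allocation. The integer problem with $n$ variables and budget $B$ can be solved deterministically in $O(n\log(2+B/n))$ time. This matches the lower bound for the problem with a single constraint. Linear and quadratic problems with arbitrary real data can be solved exactly in expected $O(n)$ time. The second algorithm also solves total variation denoising and isotonic regression in expected linear time on all graphs of bounded treewidth.

## 1. Problem and results

Let $\mathcal L$ be a laminar family of $m$ distinct nonempty subsets of $[n]$, given as a tree. Thus any two members are nested or disjoint, and $m<2n$. Write $x(L)=\sum_{i\in L}x_i$. For convex functions $f_i$, consider

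$$
\min\sum_{i=1}^n f_i(x_i)\quad\text{subject to}\quad x([n])=B,\quad 0\le x_i\le d_i,\quad a_L\le x(L)\le b_L\ \ (L\in\mathcal L). \tag{RAP}
$$

The *nested* problem is the case where $\mathcal L$ is a chain. We may assume that all bounds are finite and that the instance is feasible, which takes linear time to check.

Arithmetic operations, comparisons and evaluations of $f_i$ have unit cost. For integer problems we also allow rounding down. Randomized algorithms may draw uniform random indices.

### Previous results

Without the constraints on $\mathcal L$, the integer problem takes $\Theta(n\log(2+B/n))$ time [7, 8], and the quadratic problem takes $O(n)$ time [3]. With those constraints, the best bounds we know of lose a logarithmic factor or more. In the table, $\log(B/n)$ stands for $\log(2+B/n)$.

| Problem | Previous bound | This paper |
|---|---|---|
| Integer, nested upper bounds | $O(n\log m\log(B/n))$, Vidal–Jaillet–Maculan [17] | $O(n\log(B/n))$ |
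| Integer, nested two-sided bounds | $O(n\log m\log B)$, Vidal–Gribel–Jaillet [16] | $O(n\log(B/n))$ |
| Integer, laminar upper bounds | $O(n\log n\log(B/n))$, Hochbaum [8] | $O(n\log(B/n))$, also two-sided |
| Linear or quadratic, nested | $O(n\log m)$ [16, 17] | expected $O(n)$ |
| Quadratic, laminar upper bounds | $O(n\log n)$, Hochbaum–Hong [10] | expected $O(n)$, also two-sided |
| Total variation on trees | $O(n\log n)$, Kolmogorov–Pock–Rolínek [12] | expected $O(n)$ |
| Total variation on paths, piecewise linear losses | $O(n\log\log n)$ [12] | expected $O(n)$ |
| Weighted $\ell_1$ or $\ell_2$ isotonic regression on trees | $O(n\log n)$ [13, 15] | expected $O(n)$ |

For two-sided laminar bounds, the survey in [14] lists only bounds that are at least quadratic in $n$. In the continuous quadratic case, $O(n\log n)$ follows from [12] by duality.

With 0/1 variables and nested upper bounds, (RAP) is unit-job scheduling with deadlines. Equivalently, it asks for the final contents of a heap after a given sequence of operations. To our knowledge, M. Görgens has informally described a linear-time soft-heap solution of that case. See also the recent work of Berendsohn, Gorbachev and Kozma [1]. We claim no novelty for that case.

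### New results

**Theorem 1.** With integer data and variables, and arbitrary convex costs, (RAP) can be solved deterministically in $O(n\log(2+B/n))$ time.

The algorithm uses the marginal costs $f_i(k)-f_i(k-1)$ only through comparisons, and it is optimal in that model. Indeed, even for $\mathcal L=\emptyset$, each of the $\binom{B+n-1}{n-1}$ allocations is the unique optimum of some instance (compare [8]).

By the proximity theorem [11], every integer optimum is within $\ell_\infty$-distance $n$ of a continuous optimum. After scaling, Theorem 1 therefore gives an $\varepsilon$-accurate continuous solution in $O(n\log(2+B/\varepsilon))$ time for $0<\varepsilon\le1$.

**Theorem 2.** Suppose the data and variables are real and the $f_i$ are convex and piecewise quadratic, with $N$ pieces in total. Then (RAP) can be solved exactly by a Las Vegas algorithm in expected $O(N)$ time, and deterministically in $O(N\log\log N)$ time. The same bounds hold, with $N=n$, for integer data and variables and convex quadratic costs.

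Linear pieces are allowed. Theorem 2 will follow from a more general result.

**Theorem 3.** Fix $w$. Consider a digraph on $V$ whose underlying graph has treewidth at most $w$, with arc weights $c_{uv}\ge0$. Let $F_v$, $v\in V$, be convex piecewise quadratic functions on $T=[t_0,t_1]$ with $N$ pieces in total. The least minimizer on $T^V$ of

$$
\Phi(z)=\sum_v F_v(z_v)+\sum_{(u,v)}c_{uv}(z_u-z_v)^+
$$

can be computed by a Las Vegas algorithm in expected $O(N)$ time, and deterministically in $O(N\log\log N)$ time.

Symmetric weights give total variation denoising. A weight $c_{uv}>\sum_s\sup|F_s'|$ enforces $z_u\le z_v$, which gives isotonic regression.

Both algorithms run a dynamic program for a parametric cut on a balanced decomposition. Computing all its tables would take $O(N\log N)$ time. For Theorem 1 we round the tables and show that the total rounding error bounds the number of undecided units. For Theorem 3 we keep each table exact only on a short interval of parameters, and maintain one-sided estimates elsewhere.

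## 2. Preliminaries

### 2.1 Parametric cuts

We use the standard level-set description of $\Phi$; see [9]. Let $g_v$ be the right derivative of $F_v$, extended to $t_1$ by its left limit. For $X\subseteq V$, put

$$
\kappa(X)=\sum_{u\in X,\ v\notin X}c_{uv},\qquad E_t(X)=\kappa(X)+\sum_{v\in X}g_v(t).
$$

The function $E_t$ is submodular, so it has a least minimizer $X(t)$.

Increasing the numbers $g_v(t)$ can only shrink the least minimizer. To see this, let $E,E'$ be the old and new energies, with least minimizers $X,X'$. Then

$$
E'(X\cap X')-E'(X')\le E'(X)-E'(X\cup X')\le E(X)-E(X\cup X')\le0,
$$

so $X'\subseteq X$.

Hence $X(t)$ decreases with $t$. By right continuity, there is $\lambda\in T^V$ such that

$$
v\in X(t)\iff t<\lambda_v\qquad(t_0\le t<t_1).
$$

Since $\Phi(z)=\text{const}+\int_T E_t(\{v:z_v>t\})\,dt$, the vector $\lambda$ is the least minimizer of $\Phi$. Decreasing the functions $g_v$ can only increase $\lambda$.

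### 2.2 The dual of (RAP)

Represent the constraints by a rooted tree whose leaves are the variables. Write $x(v)$ for the sum of the variables below $v$. Each nonroot vertex $v$ has a parent $\pi(v)$ and bounds $a_v\le x(v)\le b_v$, possibly redundant. We allow general domains $l_i\le x_i\le u_i$.

Let $f_i^*(z)=\max_{l_i\le x\le u_i}(zx-f_i(x))$. The Lagrangian dual minimizes

$$
\Phi(z)=\sum_i f_i^*(z_i)-Bz_{\rm root}+\sum_{v\ne\rm root}\Big[a_v(z_{\pi(v)}-z_v)+(b_v-a_v)(z_{\pi(v)}-z_v)^+\Big].
$$

For piecewise quadratic costs with $N$ pieces, this has the form in Theorem 3, with $w=1$ and $O(N)$ pieces. Strong duality holds. A feasible $x$ and a vector $z$ are both optimal exactly when:

- **(C1)** $x_i$ minimizes $f_i(x)-z_ix$ on $[l_i,u_i]$, for each $i$.
- **(C2)** $z_v>z_{\pi(v)}$ implies $x(v)=a_v$, and $z_v<z_{\pi(v)}$ implies $x(v)=b_v$.

Choose $T$ to contain all slopes of all the $f_i$. Clipping $z$ to $T$ preserves (C1) and (C2). Therefore $\lambda$ is dual optimal.

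Given $\lambda$, these conditions are interval bounds on the sums $x(v)$. Compute the attainable interval of each sum from the leaves upward, and then split $B$ from the root downward. This yields a primal optimum in linear time. The optimum is integral if the bounds and $B$ are integers and the costs are piecewise linear with integer breakpoints.

### 2.3 A balanced dynamic program

Write $E_t$ as a sum of $O(N)$ *terms*. There is one term for each arc. Each vertex $v$ has one or more unary terms, whose coefficients are nondecreasing in $t$ and sum to $g_v$.

A *decomposition* is a rooted tree. Each of its nodes $C$ has a boundary $\partial C\subseteq V$ and is of one of three kinds.

- A **leaf** carries at most one term. Its boundary consists of the vertices of that term. Each term is carried by exactly one leaf.
- A **join** has two children. Its boundary is the union of theirs.
- A **forget node** has one child $D$, and $\partial C=\partial D\setminus\{v\}$ for some $v\in\partial D$. All terms involving $v$ lie below $C$.

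The root has empty boundary. Let $h(C)$ be the height of $C$, and let $|C|$ be the number of nodes in its subtree. Nodes of equal height have disjoint subtrees.

**Lemma 4.** In $O(N)$ time one can build a decomposition in which $|\partial C|\le W$ for all $C$, and only $O(\theta^hN)$ nodes have height at least $h$. The constants $W$ and $\theta<1$ depend only on $w$.

*Proof.* We use tree contraction, as in [6]. Compute a tree decomposition of width $w$ in linear time [2]. By duplicating bags, make its maximum degree at most three and assign each term to its own bag.

In each round, contract a maximal matching among the edges that have an endpoint of degree at most two. Degrees remain at most three. A tree with $k\ge2$ vertices has at least $k/4$ such edges, and each meets at most three other edges. Thus a round contracts at least $k/16$ edges.

Each resulting cluster has at most three outgoing edges. Hence at most $3(w+1)$ vertices occur in terms both inside and outside it. Represent each initial bag by a leaf and each contraction by a join. Follow each with forget nodes for the vertices that have no terms outside the cluster. These vertices are found by keeping counts of terms.

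Round $j$ creates $O((15/16)^jN)$ nodes, each of height $O(j+1)$. The lemma follows. ∎

For $S\subseteq\partial C$, let $E^C_t(S)$ be the minimum of the sum of the terms below $C$, over sets $X$ with $X\cap\partial C=S$. This *table* is submodular, because partial minimization preserves submodularity. For $R\subseteq S\subseteq\partial C$, define the *difference*

$$
\Delta^C_{R,S}(t)=E^C_t(S)-E^C_t(R).
$$

At a join, the differences of the children add.

Suppose that $C$ forgets $v$ and has child $D$. Put

$$
\phi_S=\Delta^D_{S,S+v},\qquad \alpha=\Delta^D_{R+v,S+v},\qquad \beta=\Delta^D_{R,S}.
$$

Then $\alpha+\phi_R=\beta+\phi_S$. Submodularity gives $\phi_S\le\phi_R$ and $\alpha\le\beta$. The difference $\Delta^C_{R,S}$ equals $\alpha$ when $\phi_R<0$, equals $\beta$ when $\phi_S\ge0$, and equals $\alpha+\phi_R$ otherwise. Thus

$$
\Delta^C_{R,S}=\max\{\alpha,\min\{\alpha+\phi_R,\beta\}\}=\min\{\beta,\max\{\beta+\phi_S,\alpha\}\}. \tag{1}
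$$

Both expressions are monotone in their inputs. By induction, all differences are nondecreasing and right-continuous in $t$.

Since $X(t)$ is the least minimizer, we also have

$$
v\in X(t)\iff\phi_S(t)<0,\qquad\text{where }S=X(t)\cap\partial C. \tag{2}
$$

This rule determines $X(t)$ from the root downward.

## 3. Integer allocation

### 3.1 Live and idle units

The $k$-th *unit* of variable $i$ has *key* $f_i(k)-f_i(k-1)$. Break ties lexicographically by $(k,i)$. This amounts to an arbitrarily small perturbation that preserves convexity, so we may assume that all keys are distinct. Choose $T$ with all keys in its interior.

We work with the following instances. All bounds are integers and the costs are piecewise linear. For each variable, an initial segment of the units above $l_i$ is *live*, and each live unit costs its key. The remaining units are *idle* and cost $t_1$ each. Initially all units are live.

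Let $\gamma_i(t)$ count the live units of $i$ with key at most $t$. In the dual, $g_i$ is $\gamma_i$ plus an integer constant. All other $g_v$, and all arc weights, are integer constants.

**Lemma 5.** Every integer optimum uses exactly $\gamma_i(\lambda_i)$ live units of variable $i$.

*Proof.* By (C1), it uses all units with key below $\lambda_i$ and none with key above it. Suppose that a unit of $i$ with key $\tau=\lambda_i$ is unused. No other unit has key $\tau$. Slightly lowering all coordinates of $\lambda$ that equal $\tau$ therefore preserves (C1) and (C2). This contradicts the minimality of $\lambda$. ∎

Call $(\gamma_i(\lambda_i))_i$ the *answer* of the instance. We need three observations.

**(a)** Making final segments of the live units idle decreases the $g_i$, and hence increases $\lambda$. So every used unit that remains live remains used.

**(b)** Making unused units idle preserves the optimality of an optimal solution. So does raising lower bounds to absorb used units. Neither operation changes which of the remaining live units are used.

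**(c)** If only $k\ge1$ variables have live units, the instance can be compressed in linear time to one of size $O(k)$ with the same answer.

To prove (c), note that the other variables all have slope $t_1$, and that the total sum is fixed. It therefore suffices to preserve the projection of the feasible set onto the $k$ variables.

Replace each maximal subtree without live units by a single idle variable whose range is the attainable interval of that subtree. Merge sibling idle variables by adding their intervals. What remains to be shortened are chains of subtree sums $s_j$ with constraints $s_j\in I_j$ and $s_j-s_{j-1}\in J_j$, for intervals $I_j,J_j$.

Three intervals have a common point exactly when they intersect pairwise. So eliminating an interior sum $s_j$ gives exactly the constraints

$$
s_{j-1}\in I_j-J_j,\qquad s_{j+1}\in I_j+J_{j+1},\qquad s_{j+1}-s_{j-1}\in J_j+J_{j+1}.
$$

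These have the same form as before. Every chain can thus be reduced to constant length, which proves (c).

### 3.2 Deciding half of the units in linear time

**Lemma 6.** Given an instance with tree size $N$ and $U$ live units, one can compute in $O(N)$ time integers $\ell_i\le\gamma_i(\lambda_i)\le\ell_i'$ such that $\sum_i(\ell_i'-\ell_i)\le U/2$.

*Proof.* Use Lemma 4 with one unary term per vertex. Fix $1<\rho<1/\theta$ and a small constant $\epsilon>0$. Allow node $C$ the error

$$
\sigma_C=\lfloor\epsilon\rho^{h(C)}U/N\rfloor.
$$

Then $\sigma:=\sum_C\sigma_C=O(\epsilon U)$. Letting errors grow slowly with height is an idea familiar from soft heaps [4].

**Rounded tables.** Normalize all tables to vanish at $\emptyset$. We make two bottom-up passes, called *upper* and *lower*.

At node $C$, first compute a provisional table from the rounded tables of its children, using the exact join or forget rule. At a leaf, use the term itself. The provisional table is a step function of $t$.

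Group its steps greedily into consecutive runs on which $\Delta_{\emptyset,\partial C}$ increases by at most $\sigma_C$. Keep the first and last steps as separate runs. In the upper pass, replace the table throughout each run by its value on the last step of the run. In the lower pass, use the first step.

By induction and (1), the rounded tables have the following properties.

- They are integral and submodular, and their differences are nondecreasing.
- They are exact at $t_0$ and $t_1$.
- Their differences are at least the true ones in the upper pass, and at most the true ones in the lower pass.

Let $\eta^C_t(S)$ be the rounded entry minus the provisional entry. In the identity $\Delta_{\emptyset,\partial C}=\Delta_{\emptyset,S}+\Delta_{S,\partial C}$, both summands are nondecreasing. Hence $|\eta^C_t(S)|\le\sigma_C$.

Let $U_C$ count the live units in the terms below $C$. Over $T$, the difference $\Delta_{\emptyset,\partial C}$ increases by at most $U_C$. So $C$ has at most $3+U_C/(\sigma_C+1)$ runs. The numbers $U_C$ at any one height sum to at most $U$. The total number of runs is therefore

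$$
O(N)+\sum_h\frac{N}{\epsilon\rho^h}=O(N).
$$

At a leaf, the runs can be written down directly with one key evaluation each. At other nodes, the work is linear in the number of runs of the children. Both passes take $O(N)$ time.

**Bounds on $\lambda$.** Apply rule (2) to the upper tables to define $X'(t)$, and to the lower tables to define $X''(t)$. The quantity $\phi_S(t)$ is nonincreasing in $S$ and nondecreasing in $t$. Induction from the root therefore shows that both families decrease with $t$, and that

$$
X'(t)\subseteq X(t)\subseteq X''(t),
$$

with equality at $t_0$ and $t_1$. They are the level sets of vectors $\lambda'\le\lambda\le\lambda''$. We compute these vectors from the root downward by scanning each rounded table once.

Each pass is an exact dynamic program for its own perturbed energy

$$
\widetilde E_t(X)=E_t(X)+\sum_C\eta^C_t(X\cap\partial C).
$$

Explicitly, induction on the decomposition shows that $\widetilde E_t(X)$ is a quantity independent of $X$ plus one summand for each forget node. With $S=X\cap\partial C$ and rounded $\phi_S$, this summand is $\phi_S(t)^+$ if $v\in X$, and $(-\phi_S(t))^+$ otherwise.

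The set produced by (2) makes every summand zero, so it minimizes $\widetilde E_t$. Every proper subset of it has energy larger by at least one. To see this, consider a highest forget node at whose vertex the two sets differ.

**Counting undecided units.** Put

$$
Y=X(t_0)\setminus X(t_1),\qquad K=\kappa(X(t_0))-\kappa(X(t_1)).
$$

At each key $\tau$ where $X'$ changes, the upper energy satisfies

$$
\widetilde E_\tau(X'(\tau-))-\widetilde E_\tau(X'(\tau))\ge0.
$$

Sum these inequalities. The cut terms telescope. For each $C$, the set $X'(t)\cap\partial C$ changes at most $W$ times, so the $\eta$ terms contribute at most $2W\sigma$ in absolute value. We obtain

$$
K+\sum_{v\in Y}g_v(\lambda'_v)\ge-2W\sigma. \tag{3}
$$

At each key $\tau$ where $X''$ changes, the lower energy satisfies

$$
\widetilde E_{\tau-}(X''(\tau-))-\widetilde E_{\tau-}(X''(\tau))\le-1.
$$

Replacing each $g_v(\tau-)$ by $g_v(\tau)$ adds at most one to the left side, because keys are distinct. Summing as before gives

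$$
K+\sum_{v\in Y}g_v(\lambda''_v)\le2W\sigma. \tag{4}
$$

Outside $Y$, the vectors $\lambda'$ and $\lambda''$ agree. Subtracting (3) from (4) yields

$$
\sum_i\big(\gamma_i(\lambda_i'')-\gamma_i(\lambda_i')\big)\le4W\sigma.
$$

Let $\ell_i$ be the lower rounded leaf value of $\gamma_i$ at $\lambda_i'$. Let $\ell_i'$ be its upper rounded leaf value at $\lambda_i''$. These numbers enclose $\gamma_i(\lambda_i)$, and their total gap is at most $(4W+2)\sigma$. For small enough $\epsilon$, this is at most $U/2$. ∎

Apply Lemma 6, (b) and (c) repeatedly. After $j$ rounds, at most $U/2^j$ live units remain, and the instance has size $O(\min\{N,U/2^j\})$. We therefore find the answer in time

$$
O\big(N\log(2+U/N)\big). \tag{5}
$$

### 3.3 Proof of Theorem 1

It remains to replace $U$ by $B$. We adapt the column elimination of Frederickson and Johnson [7]. As in [17], solutions of subproblems provide bounds on the variables.

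Assume $B\ge1$. Consider an instance of size $O(k)$ in which $k$ variables have live units, and in which every feasible solution uses at most $B$ live units. The original instance has this form. If $k=0$, there is nothing to do. Otherwise put $s=\lceil2B/k\rceil$ and proceed as follows.

1. In a copy of the instance, keep only the first $s$ live units of each variable live. Find its answer $y$ by (5). Let $H=\{i:y_i=s\}$, so $|H|\le k/2$. By (a), the true answer at each $i\notin H$ is at most $y_i$.
2. In a second copy, make all units of variables outside $H$ idle. Compress it and find its answer $y'$ recursively. By (a), the true answer at each $i\in H$ is at most $y_i'$.
3. In the given instance, make all units beyond these bounds idle. By (b), the answer is unchanged. At most $2B$ live units remain, so finish by (5).

Step 1 has at most $2B+k$ live units. Thus the work outside the recursive call is $O(k\log(2+B/k))$. This expression increases with $k$, so the total time is

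$$
O\Big(\sum_{j\ge0}\frac n{2^j}\log\big(2+2^jB/n\big)\Big)=O\big(n\log(2+B/n)\big).
$$

In the original instance all units are live, so its answer is an optimal allocation. ∎

## 4. Real data: proof of Theorem 3

Split each $g_v$ into a constant, nondecreasing jumps and nondecreasing ramps. This gives $O(N)$ terms, each with $O(1)$ affine pieces. Apply Lemma 4.

Each node *owns* at most $r=O(1)$ *events*, which are points of $T$.

- A leaf owns the breakpoints of its term.
- A forget node owns, for each $S$, the first $t$ with $\phi_S(t)\ge0$, if there is one.

Events are counted with multiplicity. By the case distinction preceding (1), every breakpoint of a difference at $C$ is an event of the subtree of $C$. The algorithm does not know the events in advance.

### 4.1 Surrogates and pointers

Let $f$ be nondecreasing on $T$, and let $P,Q\in T$. A *$(P,Q)$-surrogate* of $f$ is a nondecreasing function $\tilde f$ such that

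$$
\tilde f(t)\ge f(t)\ \text{ for }t\le P,\qquad \tilde f(t)\le f(t)\ \text{ for }t\ge Q.
$$

It remains a surrogate if $P$ is decreased or $Q$ is increased. We store surrogates in the following normal form.

- If $P<Q$, store the constant $\tilde f(P)$. It is a surrogate because $f(P)\le\tilde f(P)\le f(Q)$.
- If $Q\le P$, then $\tilde f=f$ on $[Q,P]$. Store the pieces of $f$ on this interval. Extend by $f(Q)$ on the left and by $f(P)$ on the right. This is again a surrogate.

Each node $C$ has a finite sorted *grid* $G_C\subseteq T$ containing $t_0$ and $t_1$. The grids are chosen in Section 4.4. They affect only the running time.

For each $b\in\partial C$, the node has two pointers $p_b^C,q_b^C\in G_C$. Initially $p_b^C=t_0$ and $q_b^C=t_1$. A $p$-pointer only moves up, and a $q$-pointer only moves down, one grid step at a time. The two pointers may cross. Define

$$
P_C(S)=\min_{b\in S}p_b^C,\qquad Q_C(R)=\max_{b\in\partial C\setminus R}q_b^C,
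$$

where an empty minimum is $t_1$ and an empty maximum is $t_0$.

Call $C$ *valid* if it stores a $(P_C(S),Q_C(R))$-surrogate of $\Delta^C_{R,S}$ for all $R\subsetneq S\subseteq\partial C$. For $R=S$ we use the zero function.

### 4.2 The algorithm

Call the following procedure once, at the root.

**Update$(C)$**

1. For each child $D$ and each $b\in\partial D\cap\partial C$, move $p_b^D$ up while $p_b^D<p_b^C$, and move $q_b^D$ down while $q_b^D>q_b^C$. Then call Update$(D)$ if any pointer of $D$ moved, or if $D$ has never been updated.
2. If $C$ forgets $v$, write $p=p_v^D$ and $q=q_v^D$, and let $\tilde\phi_Z$ be the surrogate of $\phi_Z$ stored at $D$. As long as some $Z\subseteq\partial C$ permits one of the following moves, make that move and call Update$(D)$.
   - If $Q_C(Z)<q$ and $\tilde\phi_Z(q)\ge0$, move $q$ one step down.
   - If $P_C(Z)>p$ and $\tilde\phi_Z(p)<0$, move $p$ one step up.
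3. Refresh the surrogates of $C$ as described in Lemma 7.

The strict inequalities ensure that every move is possible. The procedure terminates because the grids are finite. When Step 2 ends, every $Z\subseteq\partial C$ satisfies

$$
Q_C(Z)<q\ \Rightarrow\ \tilde\phi_Z(q)<0,\qquad P_C(Z)>p\ \Rightarrow\ \tilde\phi_Z(p)\ge0. \tag{6}
$$

**Lemma 7.** Step 3 can make $C$ valid using a constant number of sums, minima, maxima and concatenations of its children's surrogates.

*Proof.* The children are valid by induction. A leaf uses its exact term. A join adds the corresponding surrogates of its children, which suffices by Step 1.

At a forget node, fix $R\subsetneq S$ and put $P=P_C(S)$ and $Q=Q_C(R)$. Note that $P_C(R)\ge P$ and $Q_C(S)\le Q$. The child supplies surrogates with the following parameters.

| Function | Parameters |
|---|---|
| $\tilde\alpha$ | $(\min\{P,p\},\ Q)$ |
| $\tilde\beta$ | $(P,\ \max\{Q,q\})$ |
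| $\tilde\phi_R,\ \tilde\phi_S$ | $(\min\{P,p\},\ \max\{Q,q\})$ |

Write $\Delta=\Delta^C_{R,S}$, and recall that $\alpha\le\Delta\le\beta$.

*Case 1: $P\le p$.* Use
$$\max\{\tilde\alpha,\min\{\tilde\alpha+\tilde\phi_R,\tilde\beta\}\}.$$
This function is nondecreasing. By (1), it is at least $\Delta$ for $t\le P$, and at most $\Delta$ for $t\ge\max\{Q,q\}$. If $Q\le t<q$, then (6) gives $\tilde\phi_R(t)\le\tilde\phi_R(q)<0$. The expression then equals $\tilde\alpha(t)\le\alpha(t)\le\Delta(t)$, as required.

*Case 2: $Q\ge q$.* Use
$$\min\{\tilde\beta,\max\{\tilde\beta+\tilde\phi_S,\tilde\alpha\}\}.$$
By (1), only the range $p<t\le P$ needs checking. There (6) gives $\tilde\phi_S(t)\ge0$. The expression equals $\tilde\beta(t)\ge\beta(t)\ge\Delta(t)$, as required.

*Case 3: $P>p$ and $Q<q$.* For $Z\in\{R,S\}$, (6) gives $\tilde\phi_Z(q)<0\le\tilde\phi_Z(p)$. Hence $Q<q<p<P$.

All four surrogates are then exact on $[q,p]$, so (1) gives $\Delta$ on that interval. Since $\phi_R(q)<0$, we have $\Delta=\alpha=\tilde\alpha$ on $[Q,q]$. Since $\phi_S(p)\ge0$, we have $\Delta=\beta=\tilde\beta$ on $[p,P]$. Thus we know $\Delta$ exactly on $[Q,P]$, which is what the normal form requires. ∎

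The pointers of a node move only during an update of its parent, and such moves are always followed by an update of the node. When the root call ends, all nodes are therefore valid, and (6) holds at every forget node.

**Lemma 8.** At termination, $q_b^C\le\lambda_b\le p_b^C$ for every $C$ and every $b\in\partial C$. The vector $\lambda$ can be recovered in time linear in the size of the stored surrogates and the decomposition.

*Proof.* We use induction from the root. Step 1 passes the inequalities from a node to its children. It remains to treat a vertex $v$ forgotten at $C$, with child pointers $p,q$.

Let $t<t_1$ and $S=X(t)\cap\partial C$. By induction, $Q_C(S)\le t\le P_C(S)$. We cannot have $p<t<q$, since (6) would then contradict the monotonicity of $\tilde\phi_S$.

- If $t<q$, then $t\le p$, and $\phi_S(t)\le\tilde\phi_S(t)\le\tilde\phi_S(q)<0$.
- If $t>p$, then $t\ge q$, and $\phi_S(t)\ge\tilde\phi_S(t)\ge\tilde\phi_S(p)\ge0$.

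By (2), it follows that $q\le\lambda_v\le p$.

For $q\le t<p$, we have $\tilde\phi_S(t)=\phi_S(t)$. The set $S=\{b\in\partial C:\lambda_b>t\}$ is already known and changes at most $W$ times. One scan therefore finds the first $t\in[q,p)$ with $\tilde\phi_S(t)\ge0$. This point is $\lambda_v$. If there is none, then $\lambda_v=p$. ∎

### 4.3 Running time in terms of the grids

From now on, pointers have their final values unless stated otherwise. Let $e_C$ count the events in the subtree of $C$ that lie in $\bigcup_{b\in\partial C}(q_b^C,p_b^C)$.

**Lemma 9.** Given the grids, the running time is

$$
O\Big(\sum_C(1+h(C))|G_C|+\sum_Ce_C\Big). \tag{7}
$$

*Proof.* Node $C$ has $O(|G_C|)$ pointer moves and $O(|G_C|)$ updates. Each of its surrogates has $O(|C|)=O(2^{h(C)})$ pieces. Keep them in an array that can grow at both ends, so that evaluation by binary search costs $O(1+h(C))$. Charge each test in Step 2 to the resulting pointer move of the child, or, if there is none, to the current update.

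In Step 3, refreshing a constant surrogate takes $O(1)$ evaluations. An exact interval $[Q,P]$ only grows, so we compute only its new parts. Locate these parts in the children's arrays and scan them, merging adjacent identical pieces of the output. This costs $O(1+h(C))$ plus the number of subtree events in the interiors of the new parts.

For a fixed pair $R\subsetneq S$, these interiors are disjoint over the whole run. They lie in the final interval $(Q_C(R),P_C(S))$, which is contained in $(q_b^C,p_b^C)$ for any $b\in S\setminus R$. They therefore contain at most $e_C$ events in total. ∎

For a pointer that has moved, its *last gap* is the open interval between its last two positions. A node has at most $2W$ last gaps. The next lemma shows that pointers overshoot $\lambda$ only through these gaps.

**Lemma 10.** Every point of $(q_b^D,p_b^D)$ lies in a last gap of $D$ or of an ancestor of $D$.

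*Proof.* We prove the conclusion for every $t\in T$ that satisfies either

$$
\text{(i) } b\in X(t)\text{ and }t>q_b^D,\qquad\text{or}\qquad\text{(ii) } b\notin X(t)\text{ and }t<p_b^D.
$$

Use induction from the root, where there is nothing to prove. Let $C$ be the parent of $D$.

In case (i), the pointer $q_b^D$ has moved. Let $q^\circ$ be its previous position. If $t<q^\circ$, then $t$ is in its last gap. So assume $t\ge q^\circ$.

If $b\in\partial C$, the move occurred because $q_b^C<q^\circ$. This inequality remains true, so (i) holds at $C$.

Otherwise $C$ forgets $b$. At the time of the move, some $Z$ had $Q_C(Z)<q^\circ$ and $\tilde\phi_Z(q^\circ)\ge0$. At that time $\tilde\phi_Z$ was a lower estimate at $q^\circ$. Hence $\phi_Z(t)\ge\phi_Z(q^\circ)\ge0$.

Put $S=X(t)\cap\partial C$. By (2), $\phi_S(t)<0$, so submodularity gives $S\not\subseteq Z$. Any $b'\in S\setminus Z$ satisfies $b'\in X(t)$ and $q_{b'}^C<q^\circ\le t$. Again (i) holds at $C$.

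Case (ii) is symmetric. We may assume $t\le p^\circ$, the previous position of $p_b^D$. A move in Step 1 gives (ii) at $C$ directly. A move in Step 2 gives a set $Z$ with $P_C(Z)>p^\circ$ and $\phi_Z(t)<0$. Since $\phi_S(t)\ge0$, there is $b'\in Z\setminus S$. This vertex satisfies (ii) at $C$. ∎

Let $\mu_A$ be the largest number of events of the subtree of $A$ that lie strictly between two consecutive points of $G_A$. Each such event belongs to the subtrees of at most $1+h(A)$ nodes at or below $A$. Lemma 10 therefore gives

$$
\sum_Ce_C\le2W\sum_A(1+h(A))\mu_A. \tag{8}
$$

### 4.4 Choosing the grids

**Random grids.** We use sampled quantiles, as in Floyd and Rivest's selection algorithm [5].

For a node $A$ of height $h$, put $H=(h+2)^3$. Let $j$ be the least integer with $\theta^j\le1/H$. Call an event *low* if its owner has height at most $j$.

Sample $H^2$ nodes independently and uniformly from the subtree of $A$. Each sample takes constant time, because a subtree is an interval in postorder. For every sampled node of height at most $j$, compute its events by running the exact dynamic program on its subtree. Let $G_A$ consist of these events together with $t_0$ and $t_1$.

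One exact computation costs $O(4^j)$, which is polynomial in $h$. There are $O(\theta^hN)$ nodes of height $h$. Building and sorting all grids therefore takes $O(N)$ time, and the first sum in (7) is $O(N)$.

To bound $\mu_A$, list the low events of its subtree in sorted order. Divide them into blocks of $\lceil|A|/H\rceil$ events, with a possible remainder. There are at most $rH$ full blocks. Each has at least $|A|/(rH)$ distinct owners, so the sample misses it with probability at most $e^{-H/r}$.

If no full block is missed, every open grid gap contains fewer than $2\lceil|A|/H\rceil$ low events. In any case, a gap contains at most $r|A|$ events. The expected maximum number of low events in a gap is thus at most

$$
2\lceil|A|/H\rceil+r^2|A|He^{-H/r}=O(1+|A|/H).
$$

By Lemma 4, the events that are not low number $O(\theta^jN)=O(N/H)$ in total over all nodes $A$ of height $h$. Hence

$$
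\mathbb E\sum_A(1+h(A))\mu_A=O\Big(N\sum_{h\ge0}(1+h)\big(\theta^h+(h+2)^{-3}\big)\Big)=O(N).
$$

By (7) and (8), the expected running time is $O(N)$. By Lemma 8, the output is always correct.

**Deterministic grids.** Let $\Lambda=\lceil\log_2(N+2)\rceil$. The decomposition has height $O(\Lambda)$. Choose $j=O(\log\Lambda)$ with $\theta^j\le\Lambda^{-5}$. Now call a node *low* if its height is at most $j$, and *high* otherwise. There are $O(N/\Lambda^5)$ high nodes and maximal low subtrees.

Compute the exact tables and sorted event lists of all low subtrees by merging, in $O(Nj)$ time. Give each low node the grid $\{t_0,t_1\}$. In each maximal low subtree, select every $\Lambda^3$-th event. Give each high node all selected events below it, together with $t_0$ and $t_1$.

The first sum in (7) is $O(N+\Lambda^2N/\Lambda^3)=O(N)$. For a high node $A$, an open grid gap contains fewer than $\Lambda^3$ events from each maximal low subtree below $A$. It contains at most $r$ events from each high node in the subtree of $A$. Therefore

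$$
\sum_{A\text{ high}}(1+h(A))\mu_A=O\big(\Lambda^2\cdot\Lambda^3\cdot N/\Lambda^5\big)=O(N).
$$

All ancestors of a high node are high, so the argument for (8) gives $\sum_{C\text{ high}}e_C=O(N)$. For low nodes, the trivial bound $e_C\le r|C|$ sums to $O(Nj)$. The total time is $O(N\log\log N)$. This proves Theorem 3. ∎

## 5. Proof of Theorem 2

For real variables, combine Theorem 3 with Section 2.2.

Now let the variables be integers and the costs quadratic. Let $\hat f_i$ be the piecewise linear interpolation of $f_i$ at the integers, and put $\bar f_i(x)=f_i(x-\tfrac12)$. On $(k-1,k)$ we have $\hat f_i'=\bar f_i'(k)$. Thus, almost everywhere,

$$
\bar f_i'(x)\le\hat f_i'(x)\le\bar f_i'(x+1). \tag{9}
$$

Compute a real optimum $y$ for the costs $\bar f$. Among the real optima for $\hat f$, let $x$ be closest to $y$ in $\ell_1$. We claim that $x_i\ge y_i-1$ for all $i$.

Suppose that $x_i<y_i-1$. Regard $y-x$ as a flow on the constraint tree and decompose it into paths between leaves. One path joins $i$ to a leaf $j$ with $x_j>y_j$. For small $\delta>0$, both $x+\delta(\mathbf e_i-\mathbf e_j)$ and $y-\delta(\mathbf e_i-\mathbf e_j)$ are feasible, because every affected sum moves toward its value in the other solution. Moreover,

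$$
\begin{aligned}
\hat f_i(x_i+\delta)-\hat f_i(x_i)&\le\bar f_i(y_i)-\bar f_i(y_i-\delta)\\
&\le\bar f_j(y_j+\delta)-\bar f_j(y_j)\\
&\le\hat f_j(x_j)-\hat f_j(x_j-\delta).
\end{aligned}
$$

The middle inequality follows from the optimality of $y$. The other two follow from (9) and convexity. Hence $x+\delta(\mathbf e_i-\mathbf e_j)$ is optimal and closer to $y$, a contradiction.

We may therefore impose the integer lower bounds $\max\{0,\lfloor y_i\rfloor-1\}$ without changing the optimal value for $\hat f$. By Section 2.2, the restricted problem still has an integer optimum. After subtracting these lower bounds, the budget is at most $2n$. Theorem 1 then finishes in $O(n)$ time. ∎

The linear bounds in Theorems 2 and 3 use randomness only to choose the grids. We leave open whether they can be attained deterministically.
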